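\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Graphs on surfaces have exponentially many 3-arboricities, or none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a graph of order $n$ and Euler genus $g$ can be 3-colored
with a forest in each color. We show that it then has at least
$2^{(n-51g)/2}$ such colorings. The bound extends to list colorings and to
colorings of oriented graphs. As a consequence, we prove a conjecture of
Harutyunyan and Mohar about the torus. We also show that two colors do not
suffice for oriented apex graphs, however large the digirth.
\end{abstract}

\section{Introduction}

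This paper concerns two related ways of coloring a graph without
monochromatic cycles. All graphs are finite and simple. A coloring of the
vertices of a graph $G$ is \DEF{arboreal} if no cycle of $G$ is
monochromatic. The least number of colors in such a coloring is the
\DEF{vertex-arboricity} $a(G)$. Planar graphs satisfy $a(G)\le 3$, and the
value 3 is attained \cite{CKW1968}.

An \DEF{oriented graph} $D$ is obtained by directing each edge of a graph
$G$. In a \DEF{coloring} of $D$, only the directed cycles are forbidden to
be monochromatic. The least number of colors needed is the \DEF{chromatic
number} $\chi(D)$, introduced by Neumann-Lara \cite{N1982}, and
$\chi(D)\le a(G)$. The \DEF{digirth} of $D$ is the length of a shortest
directed cycle, or infinity if there is none. The central problem in the
area is due to Neumann-Lara and, independently, \v{S}krekovski (see
\cite{BFJKM2004}).

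\begin{conjecture}\label{conj:planar}
If $D$ is an oriented planar graph, then $\chi(D)\le 2$.
\end{conjecture}

Harutyunyan and Mohar \cite{HM2017} proved the conjecture for digirth at
least five, and Li and Mohar \cite{LM2017} for digirth at least four.
Steiner \cite{St2020} showed that it is equivalent to the same statement
for $K_5$-minor-free graphs. We do not settle Conjecture
\ref{conj:planar}, nor any new case of it. Our results concern its two
natural relaxations, allowing a third color and assuming large digirth,
and how far they reach beyond the plane.

For three colors, Harutyunyan and Mohar \cite{HM2012} found $2^{n/9}$
arboreal colorings in each planar or projective planar graph of order $n$,
even from lists. Their theorem fails on the torus, because $a(K_7)=4$.
They conjectured that exponentially many colorings reappear once a
suitable edge is deleted from a toroidal graph, and suggested that
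oriented toroidal graphs may need no deletion. We prove both statements as
consequences of a theorem for all surfaces.

A \DEF{3-list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of three
colors. An \DEF{$L$-coloring} of a graph is an arboreal coloring in which
every vertex receives a color from its list. The same term is used for
colorings of oriented graphs from lists.

\begin{theorem}\label{thm:main}
Let $G$ be a graph or an oriented graph of order $n$ and Euler genus $g$,
and let $L$ be a $3$-list-assignment. If $G$ has an $L$-coloring, then it
has at least\/ $2^{(n-51g)/2}$ of them.
\end{theorem}

\begin{corollary}\label{cor:torus}
The following hold for graphs of order $n$ and all $3$-list-assignments $L$.
\begin{enumerate}
\item[\rm (a)] A graph of Euler genus at most\/ $2$ that does not contain
$K_7$ has at least\/ $2^{n/2}$ $L$-colorings.
\item[\rm (b)] Every toroidal graph $G$ with at least one edge has an edge
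$e$, not depending on $L$, such that $G-e$ has at least\/ $2^{n/2}$
$L$-colorings.
\item[\rm (c)] Every oriented toroidal graph has at least\/ $2^{(n-7)/2}$
$L$-colorings.
\end{enumerate}
\end{corollary}

Part (a) covers all graphs in the plane, the projective plane and the
Klein bottle, since $K_7$ embeds in none of them. Part (b) is the
conjecture from \cite{HM2012}.

A loss linear in $g$ cannot be avoided in Theorem \ref{thm:main}. To see
this, join $n-5$ independent vertices to all vertices of $K_5$. In each of
the 90 arboreal 3-colorings of $K_5$, one color is used once and the other
two are used twice. All remaining vertices must receive the first color.
Hence the graph has exactly 90 arboreal 3-colorings, while its Euler genus
is at most $|E|-n+1<4n$.

Theorem \ref{thm:main} is an analogue of Thomassen's theorem \cite{T2006}
on the number of proper 5-colorings of graphs on a fixed surface; see
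Postle and Thomas \cite{PT2018} for lists. The existence of arboreal
colorings on surfaces was studied by Kronk and Mitchem \cite{KM1974} and
\v{S}krekovski \cite{S2002}, and that of colorings of oriented graphs by
Aboulker, Havet, Knauer and Rambaud \cite{AHKR2022}. Our contribution is
the count. Its proof is short because we do not need a choice in every
reducible configuration. Euler's formula guarantees enough choices on
average.

For two colors, one might expect the theorems of \cite{HM2017,LM2017} to
extend to every proper minor-closed class, with a larger bound on the
digirth. This fails already for \DEF{apex graphs}, the graphs that become
planar after one vertex is deleted.

\begin{theorem}\label{thm:digirth}
For all integers $k\ge1$ and $\gamma\ge3$, there is an oriented graph
$D_k$ of digirth at least $\gamma$ and treewidth at most\/ $2k-2$ with
$\chi(D_k)=k$. Moreover, $D_3$ is an orientation of an apex graph.
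\end{theorem}

Thus the greedy bound $\chi(D)\le\lfloor w/2\rfloor+1$ for oriented graphs
of treewidth $w$ is sharp at every digirth. Theorem \ref{thm:main} and
Corollary \ref{cor:torus} are proved in Section~4, and Theorem
\ref{thm:digirth} in Section~5.

\section{Unavoidable configurations}

A vertex of degree $k$ (at least $k$) is called a \DEF{$k$-vertex}
(\DEF{$k^+$-vertex}). A \DEF{light diamond} in a graph $G$ is an induced
subgraph isomorphic to $K_4$ minus an edge, all four of whose vertices
have degree 6 in $G$. We call $G$ \DEF{irreducible} if every vertex has
degree at least 6 and there is no light diamond. The graph with no
vertices is irreducible.

\begin{theorem}\label{thm:unavoidable}
Let $H$ be a nonempty irreducible graph of Euler genus at most $g$. Then
$g\ge2$ and $|V(H)|\le 48(g-2)+7$. If $g=2$, then $H=K_7$.
\end{theorem}

\begin{proof}
Suppose first that $H$ is connected. Embed it in a surface of minimum
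Euler genus $g_0\le g$. The embedding is cellular, and each facial walk $f$
has length $|f|\ge3$. Give each vertex $v$ the charge $\deg(v)-6$, and each
face $f$ the charge $2|f|-6$. All charges are non-negative, and by Euler's
formula they sum to $6(g_0-2)$. In particular, $g_0\ge2$. We move charge by
two rules.
\begin{itemize}
\item[R1:] A $7^+$-vertex sends $1/8$ to each of its neighbors.
\item[R2:] A face of length at least 4 sends $1/8$ to each vertex on its
boundary.
\end{itemize}
Every face ends with non-negative charge. A vertex of degree $d\ge7$ keeps
at least $d-6-d/8\ge1/8$.

Suppose that a 6-vertex $v$ receives nothing. Then all its neighbors are
6-vertices and all faces at $v$ are triangles. The latter implies that
$N(v)$ induces a connected graph. If this graph is not complete, it
contains an induced path on three vertices, which forms a light diamond
with $v$. So $N(v)\cup\{v\}$ induces $K_7$. All these vertices have degree
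6 and $H$ is connected, so $H=K_7$.

Consequently, either $H=K_7$ or every vertex ends with charge at least
$1/8$. In the second case $|V(H)|\le48(g_0-2)$, which forces $g_0\ge3$.

In general, let $H$ have $r\ge1$ components, of Euler genera
$g_1,\dots,g_r$. Each component is irreducible, so $g_i\ge2$. Euler genus
is additive over components (see \cite[Section 4.4]{MT2001}), and therefore
$$
|V(H)|\le\sum_{i=1}^r\bigl(48(g_i-2)+7\bigr)\le 48g-89r\le48(g-2)+7.
$$
If $g=2$, then $r=1$ and $g_1=2$, so $H=K_7$.
\end{proof}

\section{Reducibility}

Fix a graph $G$ and a 3-list-assignment $L$. To treat graphs and oriented
graphs together, we allow monochromatic cycles in the part that is already
colored. Let $X\subseteq V(G)$, and let $\varphi$ be any assignment of
colors to $V(G)\setminus X$. An extension of $\varphi$ to some or all
vertices of $X$ is \DEF{safe} if the new vertices receive colors from their
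lists and no monochromatic cycle contains a vertex of $X$.

Uncoloring a vertex of $X$ preserves safety. So does giving an uncolored
vertex a color from its list that appears on at most one of its neighbors.

\begin{lemma}\label{lem:vertex}
If an uncolored vertex $v$ has $d\le5$ colored neighbors, then at least
$3-\lfloor d/2\rfloor$ colors of $L(v)$ appear at most once among them.
For $1\le d\le5$, this number is at least\/ $2^{(4-d)/2}$.
\end{lemma}

\begin{proof}
At most $\lfloor d/2\rfloor$ colors can appear twice or more. For
$d=1,\dots,5$, the values of $3-\lfloor d/2\rfloor$ are $3,2,2,1,1$, and
those of $2^{(4-d)/2}$ are $2\sqrt2,\,2,\,\sqrt2,\,1,\,1/\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:cycle}
A cycle of length $\ell$ has at least\/ $2^{3\ell/2}$ $L$-colorings.
\end{lemma}

\begin{proof}
At most three of the $3^\ell$ choices from the lists are monochromatic.
Since $\ell\ge3$, we have $3^\ell-3\ge\frac89\,3^\ell\ge2^{3\ell/2}$. The
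last inequality holds for $\ell=3$, and hence for larger $\ell$ because
$3>2^{3/2}$.
\end{proof}

The next lemma is of Gallai type; much more general results of this kind
are due to Borodin, Kostochka and Toft \cite{BKT2000}. We give a direct
proof by the classical method of moving an uncolored vertex around.

\begin{lemma}\label{lem:diamond}
If $X$ is the vertex set of a light diamond, then every assignment
$\varphi$ of colors to $V(G)\setminus X$ has a safe extension to all of $G$.
\end{lemma}

\begin{proof}
Write $X=\{a,b,x,y\}$, where $a$ and $b$ are nonadjacent, and suppose that
the lemma fails for $\varphi$. Consider a safe extension in which exactly
one vertex $u\in X$ is uncolored. Each color of $L(u)$ must appear at least
twice on $N(u)$, for otherwise we could color $u$. As $\deg(u)=6$, each of
them appears exactly twice, and no other color appears. This has two
consequences.
\begin{enumerate}
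\item[(i)] The multiset $M_u$ of colors on $N(u)\cap X$ is determined by
$\varphi$ and $L(u)$.
\item[(ii)] For any $z\in N(u)\cap X$, we may uncolor $z$ and give its
color to $u$. The result is safe, because $u$ then has just one neighbor
of its own color. We call this \DEF{moving the gap} to $z$.
\end{enumerate}

Leave $x$ uncolored. Each of $a,b,y$ is adjacent to $x$, so Lemma
\ref{lem:vertex} allows us to color them safely in turn. Let their colors
be $\alpha,\beta,\delta$, respectively. Moving the gap from $x$ to $b$
shows that $M_b=\{\beta,\delta\}$.

Now start again with the gap at $x$, and move it to $a$, then to $y$, and
then back to $x$. This exchanges the colors of $a$ and $y$. Moving the gap
on to $b$ shows that $M_b=\{\beta,\alpha\}$. By (i), $\alpha=\delta$.
Reversing the roles of $a$ and $b$ gives $\beta=\delta$. So three neighbors
of $x$ had the same color at the start, a contradiction.
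\end{proof}

\section{Proof of the main theorem}

For a graph $G$, define
$$
p(G)=4|V(G)|-|E(G)|.
$$
The following lemma combines the reductions. It does not use an embedding.

\begin{lemma}\label{lem:count}
Let $G$ be a graph in which no component is a tree. Then $G$ has an
irreducible induced subgraph $H$ with the following property. For every
$3$-list-assignment, every assignment of colors to $V(H)$ has at least
$$
2^{(p(G)-p(H))/2}
$$
safe extensions to $G$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $G$ is irreducible, take $H=G$. Otherwise,
we find a nonempty set $X\subseteq V(G)$ with two properties:
\begin{enumerate}
\item[(1)] No component of $G-X$ is a tree.
\item[(2)] Every assignment of colors to $V(G)\setminus X$ has at least
$2^{(p(G)-p(G-X))/2}$ safe extensions to $G$.
\end{enumerate}
The lemma then follows by applying the induction hypothesis to $G-X$ and
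multiplying the two bounds. Indeed, after both extensions, a monochromatic
cycle avoids $X$ and hence lies in $H$.

\medskip
\textbf{Some component is a cycle:} Let $X$ be its vertex set. Then (1) is
clear. Since $p(G)-p(G-X)=3|X|$, Lemma \ref{lem:cycle} gives (2).

\medskip
\textbf{No component is a cycle, and the minimum degree is $d\le5$:} Let
$X=\{v\}$, where $\deg(v)=d$. An isolated vertex is a tree, so $d\ge1$.
Since $p(G)-p(G-v)=4-d$, Lemma \ref{lem:vertex} gives (2).

If $d=1$, then deleting $v$ neither disconnects its component nor destroys
a cycle, so (1) holds. Let $d\ge2$, and suppose that a component $T$ of
$G-v$ is a tree. All vertices of $T$ have degree at least $d-1\ge1$ in $T$.
Thus $T$ has at least two leaves, $d=2$, and every leaf of $T$ is adjacent
to $v$. It follows that $T$ is a path whose ends are the two neighbors of
$v$. Then $V(T)\cup\{v\}$ induces a component of $G$ that is a cycle, a
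contradiction.

\medskip
\textbf{The minimum degree is at least 6:} Since $G$ is not irreducible, it
has a light diamond; let $X$ be its vertex set. Every vertex of $G-X$ has
degree at least 2 in $G-X$, which gives (1). Exactly $4\cdot6-5=19$ edges
meet $X$, so $p(G)-p(G-X)=-3$. The single extension supplied by Lemma
\ref{lem:diamond} therefore suffices for (2).
\end{proof}

We now prove a stronger form of Theorem \ref{thm:main}. It says that every
obstruction to coloring lies in one small subgraph, which does not depend
on the lists or on the orientation.

\begin{theorem}\label{thm:core}
Let $G$ be a graph of order $n$ and Euler genus at most $g$, where $g\ge2$.
Then $G$ has an induced subgraph $H$ of order $h\le48(g-2)+7$ with the
following property. For every $3$-list-assignment, every assignment of
colors to $V(H)$ has at least
$$
2^{(n-h-3(g-2))/2}
$$
safe extensions to $G$. If $g=2$, then $H$ is empty or $K_7$.
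\end{theorem}

\begin{proof}
Let $G_0$ be the union of the components of $G$ that are not trees, and let
$n_0$ be its order. Apply Lemma \ref{lem:count} to $G_0$ to obtain $H$. The
assertions about the size of $H$ follow from Theorem \ref{thm:unavoidable}.

Euler's formula gives $|E(G_0)|\le3n_0+3(g-2)$. Every vertex of $H$ has
degree at least 6 in $H$, so $|E(H)|\ge3h$. Hence
$$
p(G_0)-p(H)\ \ge\ 4(n_0-h)-\bigl(3n_0+3(g-2)-3h\bigr)\ =\ n_0-h-3(g-2).
$$
The tree components can be colored arbitrarily from their lists. This
contributes a further factor $3^{n-n_0}\ge2^{(n-n_0)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:core} to $G$, or to its underlying graph, with the
parameter $\max\{g,2\}$. If $g\le1$, then $H$ is empty because $K_7$ has
Euler genus 2, and we obtain at least $2^{n/2}$ $L$-colorings.

Let $g\ge2$, and restrict the given $L$-coloring to $H$. In a safe
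extension of this restriction, all monochromatic cycles lie in $H$. In the
undirected case $H$ has no monochromatic cycle, and in the oriented case it
has no directed one. So every safe extension is an $L$-coloring of $G$.
Finally, $h+3(g-2)\le51(g-2)+7\le51g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
We use Theorem \ref{thm:core} with $g=2$. In (a) the graph $H$ is empty,
and the bound follows.

For (b), we may assume by (a) that $G$ contains a copy $K$ of $K_7$. Every
embedding of $K_7$ in the torus is a triangulation. A vertex of $G$ outside
$K$ thus lies in a disk bounded by a triangle of $K$. Any complete subgraph
containing this vertex is drawn in the closed disk, and so is planar. Hence
$K$ is the only copy of $K_7$ in $G$. Choose $e\in E(K)$ and apply (a) to
$G-e$.

For (c), it suffices to show that every tournament on seven vertices has an
$L$-coloring, since we can then count its safe extensions. If all lists are
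equal, partition the vertices into a transitive triangle and two pairs.
Otherwise, choose $u,v$ with $L(u)\ne L(v)$, and give $v$ a color from
$L(v)\setminus L(u)$. Color the five vertices other than $u$ and $v$ by
Lemma \ref{lem:vertex}. At most five neighbors of $u$ now have colors from
$L(u)$, so $u$ can be colored as well.
\end{proof}

\section{Two colors and large digirth}

The construction below forces a long monochromatic path by repeated
branching, in the spirit of the recursive constructions of Zykov and
Tutte. It then closes the path at its starting vertex.

\begin{proof}[Proof of Theorem \ref{thm:digirth}]
Fix $\gamma\ge3$, and let $D_1$ be a single vertex. We build $D_{k+1}$ from
$D_k$ in levels $0,1,\dots,\gamma-1$. Level 0 consists of one vertex $r$.
For $i=0,\dots,\gamma-2$ and each vertex $v$ of level $i$, add a new copy
$D_k^v$ of $D_k$ to level $i+1$, with an arc from $v$ to every vertex of
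$D_k^v$. Finally, add an arc to $r$ from every vertex of level $\gamma-1$.
Since $\gamma\ge3$, the result is an oriented graph. Note that $D_2$ is a
directed cycle of length $\gamma$. We verify the required properties by
induction on $k$.

\medskip
\textbf{Digirth:} An arc that does not end at $r$ either stays within a
copy of $D_k$ or raises the level by one. So a directed cycle avoiding $r$
lies in one copy of $D_k$, and a directed cycle through $r$ meets all
$\gamma$ levels. In both cases its length is at least $\gamma$.

\medskip
\textbf{Treewidth:} The graph $D_{k+1}-r$ is obtained from $D_k^r$ by
repeatedly attaching, at a single vertex $v$, the subgraph induced by
$\{v\}\cup V(D_k^v)$. Each of these pieces has treewidth at most $2k-1$,
and hence so does $D_{k+1}-r$. Adding $r$ raises the treewidth to at most
$2k$. For $k=2$, the pieces are a cycle and wheels, so $D_3-r$ is planar.

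\medskip
\textbf{Chromatic number:} Suppose that $D_{k+1}$ has a coloring with $k$
colors. As $\chi(D_k)=k$, every color occurs in every copy $D_k^v$. Put
$v_0=r$, and for $i=0,\dots,\gamma-2$ choose $v_{i+1}$ in $D_k^{v_i}$ with
the color of $r$. Then $v_0v_1\dots v_{\gamma-1}v_0$ is a monochromatic
directed cycle, a contradiction. Thus $\chi(D_{k+1})\ge k+1$.

Conversely, a graph of treewidth at most $w$ has a vertex ordering in which
each vertex has at most $w$ earlier neighbors. Among
$\lfloor w/2\rfloor+1$ colors, one appears at most once on these neighbors,
so the greedy coloring is arboreal. Taking $w=2k$ gives
$\chi(D_{k+1})\le k+1$.
\end{proof}

A graph of treewidth at most $2k-2$ has no $K_{2k}$-minor. Hence, for every
$t\ge2$, oriented $K_t$-minor-free graphs of arbitrarily large digirth can
require $\lfloor t/2\rfloor$ colors. This is within a factor of about two
of the truth. Indeed, Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW2023}
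proved that $K_t$-minor-free graphs have $(t-1)$-colorings whose
monochromatic components have order at most some constant $c(t)$. So $t-1$
colors suffice once the digirth exceeds $c(t)$.

\end{document}
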